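# Constant Linear-Swap Regret in Extensive-Form and Polyhedral Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina and Pipis gave polynomial-time dynamics with $O(\sqrt T)$ linear-swap regret in extensive-form games. The best known self-play bounds are $O(\log T)$ in extensive-form games and $\tilde O(T^{1/3})$ on general polytopes. We remove the dependence on $T$ in both settings, with polynomial-time iterations and polynomial dependence on the size of the game. The extensive-form dynamics are deterministic and also improve the dependence on the game parameters. The dynamics for general polytopes use private randomness and need no stability of fixed points. The same method gives $O(\log T)$ regret on arbitrary compact convex sets.

## 1. Prior work and results

Each of $n$ players has a compact convex strategy set $X_i\subset\mathbb R^{d_i}$. In round $t$, player $i$ chooses $x_i^t\in X_i$ and observes only $g_i^t=\nabla_{x_i}u_i(x^t)$. Let $\Phi_i$ be the set of all affine maps $X_i\to X_i$. The *linear-swap regret* is
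$$\mathrm{Reg}_i(T)=\max_{\phi\in\Phi_i}\sum_{t=1}^T\langle g_i^t,\phi(x_i^t)-x_i^t\rangle .$$
Dynamics are *uncoupled* if each player uses only its own strategy set, its own feedback, the round number, and public bounds on the game's parameters. *Self-play* means that all players follow the dynamics. We ignore players with only one strategy.

In a *polyhedral game*, each $X_i$ is a rational polytope given by inequalities, and each $u_i$ is multi-affine with values in $[0,1]$. Perfect-recall extensive-form games (EFGs) in sequence form are a special case.

**Previous results.** Farina and Pipis [1] obtained regret $O(|\Sigma|^2\sqrt T)$ in polynomial time for a player with $|\Sigma|$ sequences. They asked whether $O(\log T)$ per player is possible. Zhang, Farina and Sandholm [2] made the iterations faster, and [3, 4] extended the $\sqrt T$ rate to general convex sets. The best self-play bounds we know are the deterministic ones of Pollatos and Marchesi [5], shown below.

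Bounds independent of $T$ are known for external regret [7–10]. They are also known for swap regret in normal form [11], but that bound is polynomial in the number of pure strategies, which can be exponential here. Even for the weaker trigger regret in EFGs, the best efficient bound we know is $O(\log T)$ [6].

| Setting | Best previous bound [5] | This paper |
|---|---|---|
| Polyhedral games | $\tilde O(\mathrm{poly}\cdot T^{1/3})$ | $\mathrm{poly}$, randomized |
| EFGs, at most $M$ terminal sequences per player | $O(n^2M^4\log T)$ | $O(\sqrt n\,M^4)$, deterministic |

**Theorem 1 (polytopes).** Consider a polyhedral game whose polytopes have total encoding length at most $S$. There are uncoupled dynamics using private randomness such that in self-play, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\mathrm{Reg}_i(T)\le \mathrm{poly}(S)\log(2/\delta)\qquad\text{for all $i$ and all $T$}.$$
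Round $t$ takes $\mathrm{poly}(S,\log t)$ time.

**Theorem 2 (extensive form).** Consider an EFG with payoffs in $[0,1]$ and at most $M$ terminal sequences per player. Let $H\le M$ bound the depths of the players' binarized decision trees (Section 5). There are deterministic uncoupled dynamics such that in self-play
$$\mathrm{Reg}_i(T)=O(\sqrt n\,M^3H)\qquad\text{for all $i$ and all $T$}.$$
After polynomial-time preprocessing, a round costs $O(M^2)$ arithmetic operations and one linear system in at most $M$ unknowns.

Thus empirical play approaches linear-deviation correlated equilibrium at rate $O(1/T)$. In EFGs it therefore approaches extensive-form correlated equilibrium at the same rate.

Call a game *$L$-regular*, where $L\ge1$, if in the Euclidean norm each $X_i$ has diameter at most $1$, $\|g_i\|\le 1$, and $g_i$ is $L$-Lipschitz in the profile. Let $D\ge\sum_i d_i$ be public.

**Theorem 3 (convex sets).** In every $L$-regular game there are uncoupled randomized dynamics such that in self-play, with probability at least $1-\delta$,
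$$\mathrm{Reg}_i(T)=O\big(LD^4(d_i^2\log T+\log(n/\delta))\big)\qquad\text{for all $i$ and all $T\ge2$}.$$

We claim no running-time bound in Theorem 3.

**Adversarial opponents.** Theorems 1 and 2 are compatible with the $\sqrt T$ guarantee by the usual safeguard. A player computes its regret by linear programming. If the regret ever exceeds the self-play bound (for a chosen $\delta$), the player switches permanently to the algorithm of [1] or [3]. Regret is subadditive over time intervals, so it is $O(\mathrm{poly}\cdot\sqrt T)$ against any opponents. On the event that the self-play bounds hold, nobody switches.

**Method.** The fixed-point framework is due to Gordon, Greenwald and Marks [12]. The analysis in [5] needs consecutive fixed points to be close, and on general polytopes it enforces this at the cost of a bias.

For Theorems 1 and 3 we let the fixed point jump arbitrarily between short blocks of rounds. Within a block, a player tilts the stationary distribution of a random deviation, and the resulting gain pays for the second-order term of its potential. The tilts are applied at independent random times. This secures the gain separately in every direction, however small the signal in that direction is.

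Freezing the learner during an inner iteration is in the spirit of clairvoyant learning [13]. Taking a larger optimistic step than learning step appears in [14]. Section 5, which proves Theorem 2, is independent of Sections 2–4.

## 2. Responding at a random time

**Lemma 4.** Let $K\ge4(D+1)$ be an integer. Let $v:[-1,1]^D\to[-1,1]^D$ have coordinates that are each $\frac1{4K}$-Lipschitz in the Euclidean norm. Let $\tau_1,\dots,\tau_D$ be independent and uniform on $\{1,\dots,K\}$. For $t=1,\dots,K$ define
$$a_k^t=\begin{cases}0,&t\le\tau_k,\\ v_k^{\tau_k},&t>\tau_k,\end{cases}\qquad v^t=v(a^t).$$
Then for every $k$,
$$\mathbb E\sum_{t=1}^K a_k^tv_k^t\ \ge\ \frac1{4K}\,\mathbb E\sum_{t=1}^K(v_k^t)^2 .$$

*Proof.* Fix $k$ and put $\rho=1/(4K)$. Let $\tilde a^t$ be the process with the same clocks in which coordinate $k$ stays at $0$. Put
$$y_t=v_k(\tilde a^t),\qquad Y=\sum_t y_t,\qquad Q=\sum_t y_t^2 .$$
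These variables do not depend on $\tau_k$.

*Step 1: the effect of coordinate $k$.* The two processes agree for $t\le\tau_k$, so coordinate $k$ copies the value $\alpha=y_{\tau_k}$. The distances $\Delta_t=\|a^t-\tilde a^t\|$ satisfy
$$\Delta_t^2\le\alpha^2+D\rho^2\max_{s<t}\Delta_s^2 .$$
Since $D\rho^2\le1/2$, induction gives $\Delta_t^2\le2\alpha^2$. Hence $|v_k^t-y_t|\le2\rho|\alpha|$.

The average of $\alpha^2$ over $\tau_k$ is $Q/K$. Therefore
$$\mathbb E\sum_ta_k^tv_k^t\ \ge\ \mathbb E\Big[\frac1K\sum_{s<t}y_sy_t-2\rho Q\Big]=\frac{\mathbb E[Y^2-2Q]}{2K}.\tag{1}$$
Minkowski's inequality also gives
$$\mathbb E\sum_t(v_k^t)^2\le(1+2\rho)^2\,\mathbb EQ\le2\,\mathbb EQ.\tag{2}$$

*Step 2: $\mathbb EY^2\ge3\,\mathbb EQ$.* Condition on which of the other clocks equal $K$, and on the order, including ties, of the remaining ones. Their distinct values cut $\{1,\dots,K\}$ into $J\le D$ intervals. On the $j$th interval $y_t$ has a constant value $b_j$, which is determined by the conditioning. The interval lengths $(\ell_1,\dots,\ell_J)$ are uniform over the $\binom{K-1}{J-1}$ compositions of $K$ into $J$ positive parts.

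We use the series $\sum_\ell \ell z^\ell=z/(1-z)^2$ and $\sum_\ell\ell(\ell+1)z^\ell=2z/(1-z)^3$. They show that, summed over all compositions, $\ell_j\ell_{j'}$ gives $\binom{K+1}{J+1}$ for $j\ne j'$, and $\ell_j(\ell_j+1)$ gives twice that. Also $\mathbb E\ell_j=K/J$. So, conditionally,
$$\mathbb E[Y^2+Q]=\frac{K(K+1)}{J(J+1)}\Big[\Big(\sum_jb_j\Big)^2+\sum_jb_j^2\Big]\ge\frac{K+1}{J+1}\,\mathbb EQ\ge4\,\mathbb EQ .$$
This proves Step 2. The right side of (1) is thus at least $\mathbb EQ/(2K)$, and (2) completes the proof. ∎

## 3. The block dynamics

Assume the game is $L$-regular, and drop the player index. A player's cumulative regrets form an affine function on $\Phi$:
$$R(\phi)=\sum_t r^t(\phi),\qquad r^t(\phi)=\langle g^t,\phi(x^t)-x^t\rangle,\qquad |r^t|\le1 .$$

The player uses a *potential* $\Psi$ on such functions, with $\Psi(0)=0$. We require a constant $C\ge1$ and, for each $R$, a distribution $q_R$ on $\Phi$ such that
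$$\Psi(R+r)\le\Psi(R)+\mathbb E_{q_R}r+C\,\mathbb E_{q_R}r^2\quad\text{whenever }\|r\|_\infty\le1/C.\tag{P}$$

Let $K$ be the least power of two with $K\ge4(D+1)$, and set
$$\gamma=\frac1{4KL},\qquad\eta=\frac{\gamma}{64\,CDK^2}.$$
Thus $1/\eta=O(CLD^4)$. In each block of $K$ rounds the player does the following.

1. Let $q=q_{\eta R}$, where $R$ covers all earlier blocks. Let $\mu$ be a stationary distribution of the Markov chain on $X$ that moves from $x$ to $\phi(x)$ with $\phi\sim q$. Let $\bar x$ and $\Sigma$ be the mean and covariance of $\mu$.
2. Let $\bar A$ be the linear part of $\mathbb E_q\phi$. Compute a singular value decomposition
$$\Gamma:=(I-\bar A)\Sigma=\sum_{k=1}^d\lambda_ke_kf_k^\top,$$
where $\lambda_k\ge0$ and $(e_k)$, $(f_k)$ are orthonormal bases.
3. Draw independent uniform times $\tau_1,\dots,\tau_d\in\{1,\dots,K\}$. In round $t$ of the block, play
$$x^t=\bar x+\gamma\Sigma\sum_ka_k^tf_k .$$
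Here $a_k^t=0$ for $t\le\tau_k$, and $a_k^t=\langle e_k,g^{\tau_k}\rangle$ afterwards.

A stationary $\mu$ exists because $X$ is compact and the maps are continuous: any weak limit point of the time-averaged laws of the chain is stationary. Write $v_k^t=\langle e_k,g^t\rangle$.

**Lemma 5.** For any $a^t\in[-1,1]^d$, the point $x^t$ lies in $X$, and
$$\mathbb E_q\,r^t=-\gamma\sum_k\lambda_ka_k^tv_k^t,\qquad \mathbb E_q(r^t)^2\le4D\sum_k\lambda_k(v_k^t)^2 .$$

*Proof.* Let $\theta=\gamma\sum_ka_k^tf_k$, so $\|\theta\|\le\gamma\sqrt D\le1$. The function $1+\langle\theta,x-\bar x\rangle$ takes values in $[0,2]$ on $X$ and is a probability density with respect to $\mu$. The tilted distribution has mean $\bar x+\Sigma\theta=x^t$. Hence $x^t\in X$.

Stationarity gives $\mathbb E_q\phi(\bar x)=\bar x$. So $\mathbb E_q\phi(x^t)-x^t=-\Gamma\theta$, which is the first identity.

Now take independent $x\sim\mu$ and $\phi\sim q$, and any vector $g$. The variables $Z=\langle g,x-\bar x\rangle$ and $Z'=\langle g,\phi(x)-\bar x\rangle$ have the same law. Thus
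$$\mathbb E\langle g,\phi(x)-x\rangle^2=\mathbb E(Z'-Z)^2=2\,\mathbb E[(Z-Z')Z]=2g^\top\Gamma g.\tag{3}$$
In particular the quadratic form $g^\top\Gamma g$ is nonnegative, so its square root is a seminorm. Its value at $e_k$ is $\lambda_k\langle f_k,e_k\rangle\le\lambda_k$. The triangle and Cauchy–Schwarz inequalities give
$$g^\top\Gamma g\le D\sum_k\lambda_k\langle e_k,g\rangle^2.$$
Finally, Jensen's inequality for the tilted distribution gives $r^t(\phi)^2\le2\,\mathbb E_\mu\langle g^t,\phi(x)-x\rangle^2$. Average over $\phi$ and apply (3). ∎

**Proposition 6.** Suppose all players use these dynamics. Let $R_b$ be one player's cumulative regret function after $b$ blocks. Then $\exp\Psi(\eta R_b)$ is a supermartingale.

*Proof.* Condition on the history before block $b$, and let $r=\eta\sum_{t=1}^Kr^t$ be the scaled increment over that block. Then $\|r\|_\infty\le\eta K\le1/(2C)$.

The number $y=\mathbb E_qr+C\,\mathbb E_qr^2$ satisfies $|y|\le\frac32\mathbb E_q|r|\le1$. Hence
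$$e^y\le1+y+y^2\le1+\mathbb E_qr+4C\,\mathbb E_qr^2.$$
By (P), Cauchy–Schwarz and Lemma 5,
$$e^{\Psi(\eta R_b)-\Psi(\eta R_{b-1})}\le1-\eta\gamma\sum_k\lambda_k\Big[\sum_ta_k^tv_k^t-\frac1{4K}\sum_t(v_k^t)^2\Big],\tag{4}$$
where we used $16CDK\eta=\gamma/(4K)$.

Collect the at most $D$ coordinates $a_k$ of all players into one vector $a$. Each covariance matrix has norm at most $1$, so the strategy profile is a $\gamma$-Lipschitz function of $a$. Each $v_k$ is therefore a function of $a$ with values in $[-1,1]$ and Lipschitz constant $\gamma L=1/(4K)$. By Lemma 4, every bracket in (4) has nonnegative expectation. ∎

Apply Ville's maximal inequality for nonnegative supermartingales and a union bound. With probability at least $1-\delta$,
$$\Psi(\eta R_b)\le\log(n/\delta)\quad\text{for all players and all }b.\tag{5}$$
An unfinished block adds at most $K$ to the regret.

**Proof of Theorem 3.** The set $\Phi$ is compact and convex, of dimension at most $d(d+1)$. Let $\Psi(R)=\log\mathbb E\,e^{R(\phi)}$ for uniform $\phi\in\Phi$, and let $q_R\propto e^R$. Then (P) holds with $C=1$.

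Up to time $T$ we have $|R|\le T$. Shrink $\Phi$ by the factor $1/T$ around a maximizer of $R$. The resulting set has relative volume at least $T^{-d(d+1)}$, and $R\ge\max R-2$ on it. So
$$\Psi(\eta R)\ge\eta(\max R-2)-d(d+1)\log T.$$
Combining this with (5) proves the theorem. ∎

## 4. A bounded, computable potential for polytopes

For Theorem 1 we need an efficiently computable potential that satisfies (P) and stays within a constant of $\max R$.

### 4.1 Preliminaries

**Normalization.** By weak Löwner–John rounding [15], each player can compute coordinates in which its polytope is full-dimensional, has diameter at most $1$, and contains a ball of radius $\varrho=1/\mathrm{poly}(S)$. An affine function bounded by $B$ in absolute value on such a set has gradient norm at most $B/\varrho$. Apply this first to $u_i$ and then to $\langle g_i,e\rangle$ for unit vectors $e$. After multiplying utilities by $\varrho$, the game is $(\sqrt n/\varrho)$-regular.

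**The deviation polytope.** We use the standard slack lift, as in [5]. Let $s(x)$ list the constant $1$ and the slacks of the nontrivial inequalities defining $X$. By Farkas' lemma, an affine map $\phi$ preserves $X$ exactly when $s\circ\phi=\Lambda s$ for some nonnegative matrix $\Lambda$.

These matrices are cut out by nonnegativity and linear equations. They are bounded because $s$ is positive at an interior point. After deleting identically zero entries and rescaling, they form a rational polytope
$$W=\{w\ge0:Fw=h\}\subseteq[0,1]^N.$$
It has polynomial encoding length, contains a strictly positive point $w^\circ$, and maps affinely onto $\Phi$. We view regret functions as affine functions on $W$.

**Circuits.** A *circuit* of a subspace is a nonzero vector of minimal support. Every vector in a subspace of $\mathbb R^N$ is a sum of at most $N$ circuits that *conform* to it, meaning that their nonzero entries have the signs of the corresponding entries of the vector [17].

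By Cramer's rule, a circuit of the kernel of a matrix with $k$ rows and $\ell$-bit rational entries has at most $k+1$ nonzero entries, with ratios at most $2^{\mathrm{poly}(k,\ell)}$. Consequently we can fix $\chi=2^{\mathrm{poly}(S)}$ with two properties.

- **(C1)** If $c$ is a circuit of $\ker F$ and $c_k\ne0$, then $\|c\|_1\le\chi|c_k|$.
- **(C2)** Say that a signed measure $\nu$ on the vertices of $W$ *represents* $c$ if $\sum_p\nu(p)=0$ and $\sum_p\nu(p)p=c$. If $\nu$ represents $c$, then so does some $\nu'$ with $|\nu'|\le|\nu|$ and $\|\nu'\|_1\le\chi\|c\|_1$.

For (C2), note that the pairs $(\nu,c)$ in which $\nu$ represents $c$ form the kernel of a matrix with $N+1$ rows and entries of polynomial bit length. Decompose $(\nu,c)$ into conforming circuits and discard those whose $c$-part is zero.

### 4.2 The potential

Put $\zeta=\chi^{-2}$. Let $f(u)$ be the entropy of the geometric distribution with mean $u/\zeta$:
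$$f(u)=(1+u/\zeta)\log(1+u/\zeta)-(u/\zeta)\log(u/\zeta),\qquad f''(u)=-\frac1{u(u+\zeta)} .$$
It has the curvature of a logarithmic barrier above $\zeta$, but $0\le f\le1+\log(1+1/\zeta)$ on $[0,1]$. Define
$$\Psi(R)=\max_{w\in W}\Big\{R(w)+\sum_jf(w_j)\Big\}-\max_{w\in W}\sum_jf(w_j).$$
Then
$$\max_WR\le\Psi(R)+N\big(1+\log(1+\chi^2)\big)=\Psi(R)+\mathrm{poly}(S).\tag{6}$$

Let $w$ attain the first maximum. It is strictly positive because $f'(0+)=\infty$.

**Lemma 7.** Let $0\le\varepsilon\le1/2$, and let $\hat w\in W$ satisfy $\hat w\ge(1-\varepsilon)w$. From $\hat w$ one can compute in polynomial time a distribution $q$ on polynomially many vertices of $W$ with the following property. For $C=32N^3$ and every affine $r$ with $|r|\le1/C$ on $W$,
$$\Psi(R+r)\le\Psi(R)+\mathbb E_qr+C\,\mathbb E_qr^2+\varepsilon .$$

*Proof. Construction of $q$.* Let $B=\{c\in\ker F:|c|\le\hat w\}$. Using linear programming, compute a 2-approximate barycentric spanner of $B$ [16]. This is a list of at most $N$ vectors $c_l\in B$ such that every element of $B$ equals $\sum_l\xi_lc_l$ with $|\xi_l|\le2$.

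The points $\hat w\pm c_l$ lie in $W$. Write them as the means of distributions $q_l^\pm$, each on at most $N+1$ vertices [15]. Let $q$ be the average of all the $q_l^\pm$.

The mean of $q$ is $\hat w$. Since $\hat w=(1-\varepsilon)w+\varepsilon w'$ for some $w'\in W$, we have $r(w)\le\mathbb E_qr+\varepsilon$.

If $c\in\ker F$ and $|c|\le w$, then $c/2\in B$, so $c/2=\sum_l\xi_lc_l$ with $|\xi_l|\le2$. The measure $\nu=\sum_l\xi_l(q_l^+-q_l^-)$ therefore represents $c$, and $|\nu|\le4Nq$.

*Reduction to circuits.* Let $\dot r$ be the linear part of $r$, and put
$$b(\Delta)=\sum_j\big[f(w_j)+f'(w_j)\Delta_j-f(w_j+\Delta_j)\big].$$
First-order optimality of $w$ gives
$$\Psi(R+r)-\Psi(R)=r(w)+\max_{\Delta\in W-w}\{\dot r(\Delta)-b(\Delta)\}.$$
Each summand of $b$ is convex, nonnegative and zero at zero. So $b$ is superadditive along conforming decompositions. Since $\Delta$ is a sum of at most $N$ conforming circuits, it suffices to prove
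$$t\,\dot r(c)-b(tc)\le32N^2\,\mathbb E_qr^2\tag{7}$$
for every circuit $c$ of $\ker F$ and every $t\ge0$ with $w+tc\ge0$.

*One circuit.* Scale $c$ so that $|c|\le w$, with equality in some coordinate $k$. Put $\beta=w_k/(w_k+\zeta)$. By (C1) and (C2), $c$ is represented by a measure $\nu'$ with
$$|\nu'|\le4Nq,\qquad\|\nu'\|_1\le\min\{4N,\,w_k/\zeta\}\le8N\beta .$$
Since $\dot r(c)=\sum_p\nu'(p)r(p)$, we obtain
$$|\dot r(c)|\le\beta/2,\qquad\dot r(c)^2\le32N^2\beta\,\mathbb E_qr^2,$$
the second by Cauchy–Schwarz.

The $k$th summand of $b(tc)$ has second derivative at least $\beta/(1+t)^2$ in $t$. Hence $b(tc)\ge\beta(t-\log(1+t))$. For $0\le u\le1/2$,
$$\sup_{t\ge0}\{tu-t+\log(1+t)\}=-u-\log(1-u)\le u^2.$$
Taking $u=|\dot r(c)|/\beta$ bounds the left side of (7) by $\dot r(c)^2/\beta$. This proves (7). ∎

### 4.3 Proof of Theorem 1

With exact computation, Lemma 7 with $\hat w=w$ gives (P). Since $1/\eta=\mathrm{poly}(S)$, inequalities (5) and (6) give the regret bound.

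It remains to implement block $b$ in polynomial time. Use precision $\varepsilon=1/(Pb^2)$, where $P$ is a sufficiently large polynomial in $S$.

*The distribution $q$.* The objective defining $w$ is $\frac12$-strongly concave. So the ellipsoid method finds a rational $w'\in W$ with $|w'-w|\le\varepsilon w^\circ$ in time $\mathrm{poly}(S,\log b)$. The point $\hat w=(1-\varepsilon)w'+\varepsilon w^\circ$ satisfies the hypothesis of Lemma 7.

*The moments.* We need only $\bar x$ and $\Sigma$, not $\mu$ itself. One step of the chain acts on the vector of moments of degree at most two by a rational matrix $\mathcal T$. The moment vectors of distributions on $X$ are bounded and span the whole space, so the powers of $\mathcal T$ are bounded.

Start the chain at a rational point, with moment vector $y$. The time averages of $\mathcal T^jy$ converge to the projection of $y$ onto $\ker(I-\mathcal T)$ along $\operatorname{im}(I-\mathcal T)$. This projection is the moment vector of a stationary distribution, and Gaussian elimination computes it exactly.

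*The singular vectors.* Compute rational vectors within $\varepsilon$ of an exact singular value decomposition of the rational matrix $\Gamma$ (see [18]). Scale them so that each $\|e_k\|\le1$ and the matrix with columns $f_k$ has norm at most $1$. Play remains exactly feasible, and Lemma 4 still applies. As $\|\Gamma\|\le1$, the two estimates of Lemma 5 acquire additive errors $\mathrm{poly}(S)\varepsilon$.

*Rounding.* Round each copied value $a_k$ toward zero, to precision $\varepsilon$. By induction as in Step 1 of Lemma 4, the vectors $a^t$ stay within $2\sqrt D\varepsilon$ of the unrounded process with the same clocks. Store each increment of $R$ with dyadic coefficients and sup-norm error at most $\varepsilon$. The potential $\Psi$ is 1-Lipschitz in that norm.

Altogether, block $b$ multiplies $e^\Psi$ in conditional expectation by at most $1+\mathrm{poly}(S)\varepsilon\le1+b^{-2}$. The product of these factors is bounded, so (5) changes only by an additive constant. The stored regret differs from the true regret by $O(1)$. ∎

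## 5. Deterministic dynamics for extensive-form games

We use a counterfactual regret decomposition [19] on the deviation graph of [2]. The scalar potential, the multiplicative optimism, and the idea of exploiting product structure to obtain $\sqrt n$ come from Soleymani and Piliouras [9]. The resolvent-trace approach to stability is due to Pollatos and Marchesi [5]. We combine these with a coordinatewise multiplicative stability bound and state-dependent learning rates.

### 5.1 Strategies

Keep only the coordinates of a player's $m\le M$ terminal sequences. Its strategy set is then described by a tree with $m$ leaves:

- A leaf has $X_s=\{1\}$.
- A *product node* has $X_s=\prod_cX_c$, over its children $c$.
- A *decision node* has $X_s=\{(\lambda_cx_c)_c:\lambda\text{ a probability vector},\ x_c\in X_c\}$.

Delete unary nodes and split the others to make the tree binary. This does not change $X=X_{\rm root}$. Let $H\le M$ bound the depth of every player's tree.

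Every sequence's realization weight is a sum of terminal coordinates. Fix one such expression for each sequence. It follows that $X=\operatorname{aff}(X)\cap\mathbb R^m_{\ge0}$, and that
$$u_i(x)=\sum_\ell\mathrm{ch}(\ell)\,u_i(\ell)\prod_jx_j[\ell].$$
Here $\ell$ ranges over the leaves of the game, $\mathrm{ch}(\ell)$ is the chance probability, and $x_j[\ell]$ is a linear form in $x_j$ with nonnegative coefficients. The gradient $g_i$ is nonnegative and is a fixed linear image of the usual sequence-form feedback.

Define $\|v\|_s$ as $|v_s|$ at a leaf, the maximum over children at a product node, and the sum over children at a decision node. Write $\|v\|=\|v\|_{\rm root}$. By induction on the tree:

- every $x\in X$ has norm $1$, and its restriction below $s$ lies in $\|x\|_sX_s$;
- every $v$ with $\|v\|\le1$ satisfies $|v|\le x$ for some $x\in X$.

Hence a nonnegative matrix preserving $X$ has operator norm at most $1$.

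### 5.2 Stability of fixed points

**Lemma 8** (cf. [5]). For any norm built in this way, if $\|A\|<1$ and $\|B\|\le1$, then $\operatorname{tr}\big((I-B)(I-A)^{-1}\big)\ge0$.

*Proof.* Use induction on $m$, the case $m=1$ being clear. Transposing both matrices preserves the trace and passes to the dual norm, which exchanges sums and maxima. So we may assume that the root takes the maximum of two blocks.

Put $Jv=(v,v')$, where $v'=(I-A_{22})^{-1}A_{21}v$. Then $\|v'\|\le\|A\|\max(\|v\|,\|v'\|)$, so $\|J\|\le1$. Let $A_1$ and $B_1$ be the first block rows of $AJ$ and $BJ$. They satisfy $\|A_1\|<1$ and $\|B_1\|\le1$.

Since $(I-A)Jv=((I-A_1)v,0)$, the first diagonal block of $(I-B)(I-A)^{-1}$ is $(I-B_1)(I-A_1)^{-1}$. Its trace is nonnegative by induction. The same argument applies to the second block. ∎

By Brouwer's theorem and Perron–Frobenius, a strictly positive matrix $A$ preserving $X$ has a unique fixed point in $X$. This point is strictly positive, and every column of $\operatorname{adj}(I-A)$ is a positive multiple of it.

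**Lemma 9.** Let $A,A'$ be strictly positive matrices preserving $X$, with entrywise ratios in $[e^{-\alpha},e^\alpha]$, where $0<\alpha\le1$. Their fixed points have coordinatewise ratios in $[e^{-6m\alpha},e^{6m\alpha}]$.

*Proof.* Put $\Delta=A'-A$ and $A_\lambda=A+\lambda\Delta$ for $\lambda\in[0,1]$. Then $|\Delta|\le2\alpha A_\lambda$. The matrices $B_\pm=A_\lambda\pm\Delta/(2\alpha)$ are nonnegative and preserve $\operatorname{aff}(X)$, so they preserve $X$.

For $U\subseteq[m]$, let a superscript $U$ mean that rows and columns outside $U$ are set to zero. This does not increase operator norms. Fix $\theta\in(0,1)$. Lemma 8, applied to $\theta A_\lambda^U$ and $\theta B_\pm^U$, gives
$$\Big|\frac d{d\lambda}\log\det(I-\theta A_\lambda^U)\Big|=\Big|\operatorname{tr}\big(\theta\Delta^U(I-\theta A_\lambda^U)^{-1}\big)\Big|\le2m\alpha .$$

The path expansion of cofactors states that
$$\operatorname{adj}(I-\theta A)_{kl}=\sum_{P}\Big(\prod_{e\in P}\theta A_e\Big)\det\big(I-\theta A^{[m]\setminus P}\big),$$
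where $P$ ranges over simple paths from $k$ to $l$. Each term is positive and changes by a factor within $e^{\pm3m\alpha}$ when $A$ is replaced by $A'$.

Letting $\theta\to1$ gives the same bound for the entries of $\operatorname{adj}(I-A)$. Normalizing a column to norm $1$ at most doubles the exponent. ∎

### 5.3 The deviation graph

A *state* is a pair $(s,s')$ of tree nodes. There are three kinds.

- If both nodes are leaves, the state is *terminal*.
- If $s$ is a product node, the state *splits* into the states $(c,s')$, for the children $c$ of $s$. Otherwise, if $s'$ is a decision node, it splits into the states $(s,c')$, for the children $c'$ of $s'$.
- Every other state is a *choice state*. Its *options* are all the states $(c,s')$ and $(s,c')$, so there are at most four.

Keep only states reachable from (root, root). There are $N\le4M^2$ choice states, and every path has length at most $2H$. The letter $\sigma$ always denotes a choice state.

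A *policy* $p$ gives a distribution $p_\sigma$ on the options of each $\sigma$. Define $m\times m$ matrices $A_\tau(p)$ recursively. At a terminal state $(s,s')$ take the matrix unit with entry $(s,s')$. At a split take the sum over successors, and at $\sigma$ take the $p_\sigma$-average over options.

By induction, $A_{(s,s')}(p)$ maps $X_{s'}$ into $X_s$. Write $A(p)$ for the matrix at the root. Every pair of leaves is reachable, so $A(p)$ is strictly positive when $p$ is.

**Fact** ([2, Theorem 4.1], in this notation). Every affine self-map of $X$ agrees on $X$ with a convex combination of matrices $A(p)$.

These are the untimed communication deviations of [2]. The node $s$ is the player's position and $s'$ is the mediator's, and an option is either an action or a query. Continuing to query after $s$ becomes a leaf does not change the map.

Let $\pi_\sigma(p)$ be the sum, over paths from the root to $\sigma$, of the product of the option probabilities on the path. At most one successor of a split can reach $\sigma$, so $\pi_\sigma(p)\le1$.

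**Lemma 10.** Let $g\ge0$ and $x\in X$, and put $\|g\|_*=\max_{y\in X}\langle g,y\rangle$. There are numbers $U_\sigma\le\|g\|_*$ such that, for every policy $p$:

1. $\langle g,A_\tau(p)x\rangle\le U_\sigma$ whenever $\tau$ is $\sigma$ or an option of $\sigma$;
2. $\sum_\sigma\pi_\sigma(p)U_\sigma\le2H\|g\|_*$.

*Proof.* For every state put $U_{(s,s')}=\|x\|_{s'}\max_{y\in X_s}\langle g,y\rangle$. This bounds $\langle g,A_{(s,s')}(p)x\rangle$. It is additive at splits and does not increase from a choice state to an option, which proves the first claim.

By induction, the weighted sum in the second claim, started from any state $\tau$, is at most $U_\tau$ times the height of $\tau$. At the root this is at most $2H\|g\|_*$. ∎

**Learning rates.** We fix a positive vector $\omega$ in the convex hull of the vectors $\pi(p)$ such that
$$\sum_\sigma\pi_\sigma(p)/\omega_\sigma\le2N\quad\text{for all }p.\tag{8}$$
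To find it, choose for each $\sigma$ a deterministic policy reaching $\sigma$, and average their vectors $\pi$. This gives $\omega\ge1/N$. A policy violating (8), if one exists, can be found by dynamic programming. In that case replace $\omega$ by $(1-\frac1{4N})\omega+\frac1{4N}\pi(p)$.

Each such step multiplies $\prod_\sigma\omega_\sigma$ by at least $(1-\frac1{4N})^N\cdot\frac32\ge\frac98$. Since $\omega\le1$, the process stops after $O(N\log(2N))$ steps.

### 5.4 The algorithm

Set $\eta=1/(10^4\sqrt n\,MH)$. Let $\psi(a)=1/(1-a)$ for $a\le0$ and $\psi(a)=1+a$ for $a\ge0$. Start with $R^0=r^0=0$. In round $t$:

1. For each $\sigma$ and option $o$, put
$$z^t_{\sigma o}=\psi'(\eta\omega_\sigma R^{t-1}_{\sigma o}),\qquad p^t_\sigma(o)\propto z^t_{\sigma o}(1+6\eta r^{t-1}_{\sigma o}).$$
2. Play the fixed point $x^t$ of $A(p^t)$ and observe $g^t$.
3. Put $V^t_\tau=\langle g^t,A_\tau(p^t)x^t\rangle$, $\ r^t_{\sigma o}=V^t_o-V^t_\sigma$, and $R^t=R^{t-1}+r^t$.

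We have $V_\tau^t\in[0,1]$, so $|r^t_{\sigma o}|\le1$ and $p^t$ is strictly positive. The matrix $A(p^t)$ and the values $V^t$ each take one pass over the $O(M^2)$ states. This gives the stated cost.

### 5.5 Proof of Theorem 2

For each player define
$$G^t=\sum_\sigma\omega_\sigma\sum_oz^t_{\sigma o}(r^t_{\sigma o})^2,\qquad E^t=\max_p\sum_\sigma\pi_\sigma(p)\sum_o(r^t_{\sigma o}-r^{t-1}_{\sigma o})^2 .$$

*Step 1: local potentials.* We have $\psi(a)\ge\max(a,0)$ and $0<\psi'\le1$. Also $0\le(\log\psi')'\le2\sqrt{\psi'}$ away from $0$. So for $|b|\le\eta$,
$$\psi(a+b)\le\psi(a)+\psi'(a)(b+2b^2),\qquad\Big|\log\frac{\psi'(a+b)}{\psi'(a)}\Big|\le3|b|\sqrt{\psi'(a)} .\tag{9}$$

Fix $\sigma$ and suppress the subscripts $\sigma o$. Since $\sum_op^t_\sigma(o)r^t=0$,
$$\sum_oz^tr^t=-6\eta\sum_oz^tr^tr^{t-1}\le3\eta\sum_oz^t\big[(r^t-r^{t-1})^2-(r^t)^2\big].$$
Let $P_\sigma^t=\sum_o\psi(\eta\omega_\sigma R^t)$, so that $P^0_\sigma\le4$. By (9) and $\omega_\sigma\le1$,
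$$P_\sigma^t-P_\sigma^{t-1}\le\eta^2\omega_\sigma\sum_o\big[3(r^t-r^{t-1})^2-z^t(r^t)^2\big].\tag{10}$$
Sum over $\sigma$ and $t$. As $\omega$ is a convex combination of vectors $\pi(p)$, we get
$$\sum_{t\le T}G^t\le\frac{4N}{\eta^2}+3\sum_{t\le T}E^t.\tag{11}$$

For any policy $p$, induction on the graph and the identity $A(p^t)x^t=x^t$ give
$$\langle g^t,A(p)x^t-x^t\rangle=\sum_\sigma\pi_\sigma(p)\sum_op_\sigma(o)r^t_{\sigma o}.$$
Moreover $R^T_{\sigma o}\le P^T_\sigma/(\eta\omega_\sigma)$. The Fact, (8) and (10) now yield
$$\mathrm{Reg}(T)\le\frac{8N}\eta+3\eta\sum_{t\le T}E^t.\tag{12}$$

*Step 2: movement.* By (9), between rounds $t$ and $t+1$ the logarithm of the unnormalized weight of option $o$ at $\sigma$ changes by at most
$$3\eta\omega_\sigma\sqrt{z^t_{\sigma o}}\,|r^t_{\sigma o}|+7\eta|r^t_{\sigma o}-r^{t-1}_{\sigma o}|.$$
The logarithm of a normalized probability changes by at most twice the maximum of this over $o$.

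Each entry of $A_\tau(p)$ is a sum over paths of products of at most $2H$ probabilities. Every path is followed by some deterministic policy, which has $\pi_\sigma=1$ along it. By Cauchy–Schwarz, all entries of all $A_\tau$ therefore change by factors within $e^{\pm\alpha}$, for a number $\alpha$ with
$$\alpha\le68H\eta,\qquad\alpha^2\le8H\eta^2\big(3\sqrt{G^t}+7\sqrt{E^t}\big)^2\le464H\eta^2(G^t+E^t).$$

By Lemma 9, the coordinates of $x$ and of every $A_\tau x$ change by factors within $e^{\pm7M\alpha}$. Restoring player indices, their relative changes in either direction are at most $\epsilon_j:=14M\alpha_j$. Our choice of $\eta$ gives $\sum_j\epsilon_j^2\le1$.

*Step 3: prediction error.* Fix player $i$. For a game leaf $\ell$ put $\Lambda_j=x_j^{t+1}[\ell]/x_j^t[\ell]$ and $\Lambda=\prod_{j\ne i}\Lambda_j$. Define $\tilde g\ge0$ by
$$\langle\tilde g,y\rangle=\sum_\ell\mathrm{ch}(\ell)\,(\Lambda-1)^2\,y[\ell]\prod_{j\ne i}x_j^t[\ell].$$
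For $y\in X_i$ this equals $\mathbb E(\Lambda-1)^2$, with the leaf drawn under the profile $(y,x^t_{-i})$.

For every set $I$ of opponents, $\mathbb E\prod_{j\in I}\Lambda_j=1$, because this is the total probability under a hybrid profile. Thus $\mathbb E\prod_{j\in I}(\Lambda_j-1)=0$ for nonempty $I$. Multiplying the inequalities $0\le\Lambda_j^2\le1+\epsilon_j^2+2(\Lambda_j-1)$ and taking expectations gives
$$\|\tilde g\|_*\le\prod_{j\ne i}(1+\epsilon_j^2)-1\le2\sum_{j\ne i}\epsilon_j^2 .$$

Split $V_\tau^{t+1}-V_\tau^t$ into the change in $g$ and the change in $A_\tau x$. Apply Cauchy–Schwarz over game leaves to the first part and Step 2 to the second. Since payoffs and values lie in $[0,1]$,
$$(V_\tau^{t+1}-V_\tau^t)^2\le2\langle\tilde g,A_\tau(p^t)x^t\rangle+2\epsilon_i^2V_\tau^{t+1}.$$
The sum $\sum_o(r^{t+1}_{\sigma o}-r^t_{\sigma o})^2$ is at most $16$ times the maximum of the left side over $\sigma$ and its options. Lemma 10, applied to each of the two terms, gives
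$$E_i^{t+1}\le64H\big(\|\tilde g\|_*+\epsilon_i^2\big)\le128H\sum_j\epsilon_j^2\le\frac1{8n}\sum_j(G_j^t+E_j^t).\tag{13}$$
The last step uses $128\cdot14^2\cdot464<10^8/8$. Lemma 10 also gives $E_i^1\le8H$, because $(r^1_{\sigma o})^2\le\max(V_o^1,V_\sigma^1)$.

*Step 4: conclusion.* Let $\mathcal E=\max_i\sum_{t\le T}E_i^t$. By (11), (13) and $N\le4M^2$,
$$\mathcal E\le8H+\frac18\Big(\frac{16M^2}{\eta^2}+4\mathcal E\Big).$$
Hence $\mathcal E\le5M^2/\eta^2$. Substituting in (12) gives, for every $i$ and $T$,
$$\mathrm{Reg}_i(T)\le47M^2/\eta=O(\sqrt n\,M^3H).\qquad∎$$

## References

1. G. Farina, C. Pipis. Polynomial-time linear-swap regret minimization in imperfect-information sequential games. NeurIPS 2023.
2. B. H. Zhang, G. Farina, T. Sandholm. Mediator interpretation and faster learning algorithms for linear correlated equilibria in general extensive-form games. ICLR 2024; arXiv:2310.15935.
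3. C. Daskalakis, G. Farina, M. Fishelson, C. Pipis, J. Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. STOC 2025.
4. I. Anagnostides, G. Farina, M. Fishelson, H. Luo, J. Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264.
5. V. Pollatos, A. Marchesi. Breaking the square-root barrier for linear swap regret in polyhedral games. arXiv:2611.33081.
6. I. Anagnostides, G. Farina, T. Sandholm. Near-optimal Φ-regret learning in extensive-form games. ICML 2023.
7. M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166.
8. O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113.
9. A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976.
10. J. Ha, H. Luo. Cautiously adaptive optimistic Hedge in general-sum games: constant regret and (doubly) exponential improvement. arXiv:2611.41020.
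11. Mai. Constant swap regret in general-sum games via two-scale higher-order optimism. Preprint, 2026 (as reported in [5]).
12. G. Gordon, A. Greenwald, C. Marks. No-regret learning in convex games. ICML 2008.
13. G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: near-optimal uncoupled online learning via clairvoyant multiplicative weights update. NeurIPS 2022.
14. Y.-G. Hsieh, F. Iutzeler, J. Malick, P. Mertikopoulos. Explore aggressively, update conservatively: stochastic extragradient methods with variable stepsize scaling. NeurIPS 2020.
15. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
16. B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.* 74, 2008.
17. R. T. Rockafellar. The elementary vectors of a subspace of $R^N$. In *Combinatorial Mathematics and Its Applications*, 1969.
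18. V. Pan, Z. Chen. The complexity of the matrix eigenproblem. STOC 1999.
19. M. Zinkevich, M. Johanson, M. Bowling, C. Piccione. Regret minimization in games with incomplete information. NeurIPS 2007.
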